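# Components of lexicographic Gröbner strata from one Cartesian square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lederer determined the dimension and the components of the scheme of reduced point configurations with a given lexicographic standard set. We give a short proof of his theorem over an arbitrary ring. One application of the Chinese remainder theorem identifies his Connect Four construction with a base change of the map from the roots of a polynomial to its coefficients. As a result, his immersion is an open immersion, his homeomorphism is an isomorphism, and the scheme is smooth.

## 1. Definitions and statement

Let $k$ be any commutative ring. Schemes and their products are over $k$, and $B$ denotes a $k$-algebra. Monomials are ordered lexicographically, with $x_1\succ\dots\succ x_n$. A *standard set* is a finite nonempty subset of $\mathbb N^n$ closed under decreasing coordinates.

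**Gröbner strata.** For an ideal $J\subset B[x]=B[x_1,\dots,x_n]$ and $\alpha\in\mathbb N^n$, put
$$L_\alpha(J)=\{c\in B:\ J\text{ contains a polynomial } cx^\alpha+(\text{terms in monomials}\prec x^\alpha)\}.$$
These are ideals of $B$, and $L_\alpha(J)\subset L_{\alpha+\gamma}(J)$. The ideal $J$ is *monic with standard set $\Delta$* if $L_\alpha(J)=0$ for $\alpha\in\Delta$ and $L_\alpha(J)=B$ otherwise.

Such ideals are the $B$-points of an affine scheme $H_\Delta=\mathrm{Hilb}^{\prec\Delta}_{k[x]/k}$. Those for which $B[x]/J$ is étale over $B$ form an affine open subscheme $E_\Delta=\mathrm{Hilb}^{\prec\Delta,\text{ét}}_{k[x]/k}$ (see §3). We allow $n=0$, in which case $\Delta=\{0\}$ and $H_\Delta=E_\Delta=\operatorname{Spec}k$.

**Decompositions.** For $n\ge1$, write $\bar x=(x_1,\dots,x_{n-1})$ and $t=x_n$. The column heights of $\Delta$ are
$$h_\beta=\#\{m:(\beta,m)\in\Delta\}\qquad(\beta\in\mathbb N^{n-1}).$$
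Put $h=h_0$. An *ordered decomposition* of $\Delta$ is a tuple $(\Delta_1,\dots,\Delta_h)$ of standard sets in $\mathbb N^{n-1}$ such that
$$h_\beta=\#\{i:\beta\in\Delta_i\}\quad\text{for all }\beta. \tag{1}$$
The underlying multiset is a *Connect Four (C4) decomposition*. Define $d(\Delta)=1$ for $n=0$, and recursively
$$d(\Delta)=\sum_{I}\ \prod_{\Gamma}\binom{d(\Gamma)+m_\Gamma-1}{m_\Gamma}. \tag{2}$$
Here $I$ runs over the C4 decompositions of $\Delta$, and $\Gamma$ runs over the distinct members of $I$, with multiplicities $m_\Gamma$. For $n=1,2$, the standard sets in $\mathbb N^{n-1}$ are nested, so $I$ is unique and $d(\Delta)=1$. Thus $d$ is Lederer's C4 decomposition number. Also put
$$N(\Delta)=\sum_{j=1}^n\#q_j(\Delta),\qquad q_j(\alpha)=(\alpha_j,\dots,\alpha_n).$$

**The C4 morphism.** Let $C_h\subset\mathbb A^h$ be the open subscheme of tuples $b=(b_1,\dots,b_h)$ with invertible pairwise differences. Set
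$$X=\coprod H_{\Delta_1}\times\dots\times H_{\Delta_h}\times C_h,\qquad
X^{\text{ét}}=\coprod E_{\Delta_1}\times\dots\times E_{\Delta_h}\times C_h,$$
where both unions run over the ordered decompositions of $\Delta$. The symmetric group $S_h$ acts on these affine schemes by permuting the pairs $(J_i,b_i)$. Orbits of summands correspond to C4 decompositions, and the stabilizer of a summand is $\prod_\Gamma S_{m_\Gamma}$. Hence $X/S_h$ and $X^{\text{ét}}/S_h$ are exactly Lederer's schemes $Y^\Delta$ and $Y^{\Delta,\text{ét}}$.

His C4 morphism $\tau$ is induced by the $S_h$-invariant rule
$$(J_1,\dots,J_h;b)\longmapsto J=\bigcap_{i=1}^h\langle J_i,\ t-b_i\rangle\subset B[x]. \tag{3}$$
We will prove, rather than assume, that this rule defines a morphism.

**Theorem.** *Let $n\geq1$ and let $\Delta\subset\mathbb N^n$ be a standard set.*

**(A)** *Rule (3) induces an open immersion $\tau:Y^\Delta\to H_\Delta$. Its image is the locus where the monic generator of $J\cap B[t]$ has invertible discriminant.*

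**(B)** *It restricts to an isomorphism $\tau^{\text{ét}}:Y^{\Delta,\text{ét}}\to E_\Delta$.*

**(C)** *The scheme $E_\Delta$ is a disjoint union of $d(\Delta)$ open subschemes, each smooth over $k$ with nonempty, geometrically irreducible fibres of dimension $N(\Delta)$.*

**(D)** *If $\operatorname{Spec}k$ is irreducible, then $E_\Delta$ is equidimensional over $k$ of relative dimension $N(\Delta)$. It has exactly $d(\Delta)$ irreducible components, and these are also its connected components.*

## 2. Previous results and what is new

The best previous result I know is Lederer's [L3], which answers a version of a question of Sturmfels. His Theorem 1, for which he credits a sketch by Evain, says that $\tau$ is an immersion. His main theorem, Theorem 2, says that $\tau^{\text{ét}}$ is a homeomorphism and that (D) holds.

Earlier, the lexicographic standard set of a finite set of points over a field had been described combinatorially by Cerlienco–Mureddu [CM], Gao–Rodrigues–Stroomer [GRS], Felszeghy–Ráth–Rónyai [FRR] and Lederer [L1].

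The proof in [L3] has four stages:

1. It constructs $\tau$ by interpolating Gröbner bases, reducing them by a double induction, and comparing ranks.
2. It proves an immersion criterion for unions of families in Hilbert schemes.
3. It proves that $\tau^{\text{ét}}$ is surjective, using [L1], Galois descent, reduction to $\mathbb Z$ and the Nullstellensatz.
4. It computes dimensions and counts components by induction.

The new proof replaces the first three stages with the lemma in §4 and the Cartesian square it yields. It constructs no Gröbner basis. It also does not use the known results over fields, since the slicing formula of [L1] is a special case of the lemma. The openness and explicit image in (A), the isomorphism in (B), and the smoothness in (C) go beyond the statements of [L3].

Several ingredients are borrowed. Ideals of leading coefficients are used by Pauer [P] and Wibmer [W]. Treating the last variable as a coefficient is classical, as in Lazard [La]. The Chinese remainder theorem already appears in [L1, L3], and the final count of multisets is Lederer's.

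I know of no other proof of Lederer's main theorem, but I could not search the literature, and the references are from memory.

## 3. Standard background

**The schemes $H_\Delta$ and $E_\Delta$.** Their existence is presupposed by the statement (see [L2] for $H_\Delta$), and we recall the reason. By division, $J$ is monic with standard set $\Delta$ if and only if the $x^\gamma$ with $\gamma\in\Delta$ form a basis of $B[x]/J$ in which each $x^\alpha$ involves only exponents $\gamma\preceq\alpha$.

Such a quotient amounts to commuting matrices $A_1,\dots,A_n$ on $B^\Delta$ satisfying $A^\gamma e_0=e_\gamma$ for $\gamma\in\Delta$, and $A^\alpha e_0\in\sum_{\gamma\preceq\alpha}Be_\gamma$ for all $\alpha$. These are polynomial equations in the matrix entries, and they define $H_\Delta$. Inverting the discriminant of the trace form of the quotient gives $E_\Delta$.

We use two groups of textbook facts.

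**(F1) Ordering roots.** Let $P_h\cong\mathbb A^h$ be the scheme of monic polynomials of degree $h$, and let $P_h^\circ$ be the open subscheme where the discriminant is invertible. The map
$$C_h\to P_h^\circ,\qquad b\mapsto\prod_i(t-b_i),$$
is an $S_h$-torsor. Indeed, adjoining roots one at a time shows that it is finite free of rank $h!$, and over a local ring two such factorizations differ by a unique permutation.

Torsors are stable under base change. An $S_h$-torsor $V\to Z$ of affine schemes is finite, étale and surjective, its set-theoretic fibres are the orbits, and $Z=V/S_h$ [SGA1, Exposé V, §§1–2].

**(F2) Smoothness and irreducibility.** Smooth morphisms are open. If $V\to Z$ is étale and surjective and $V$ is smooth over $k$ of relative dimension $N$, then so is $Z$. Over a field, finite products of geometrically irreducible schemes are geometrically irreducible [EGA, §§2.4, 4.5, 17.7].

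## 4. The slicing lemma

Regard an ideal $J\subset B[x]$ as an ideal in the variables $\bar x$ over the coefficient ring $B[t]$. Denote its ideals of leading coefficients by
$$M_\beta(J)\subset B[t]\qquad(\beta\in\mathbb N^{n-1}).$$
Because the order is lexicographic,
$$L_{(\beta,m)}(J)=L_m\bigl(M_\beta(J)\bigr).$$
By division with remainder, an ideal of $B[t]$ has $L_m=0$ for $m<e$ and $L_m=B$ for $m\ge e$ exactly when it is generated by a monic polynomial of degree $e$. Therefore
$$J\in H_\Delta(B)\iff\text{each }M_\beta(J)\text{ is generated by a monic polynomial of degree }h_\beta. \tag{4}$$

In particular, for $J\in H_\Delta(B)$, the ideal $M_0(J)=J\cap B[t]$ has a monic generator $f_J$ of degree $h$. It is the only monic polynomial of degree $h$ in $J\cap B[t]$, so it commutes with base change. Thus $J\mapsto f_J$ is a morphism $H_\Delta\to P_h$.

**Lemma.** *Fix $b\in C_h(B)$ and put $f=\prod_i(t-b_i)$. Rule (3) is a bijection, compatible with base change, from $h$-tuples of arbitrary ideals $J_i\subset B[\bar x]$ to ideals $J\subset B[x]$ containing $f$. It satisfies*
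$$B[x]/J\cong\prod_i B[\bar x]/J_i. \tag{5}$$
*Moreover, the following are equivalent.*

**(a)** *$J$ is monic with standard set $\Delta$.*

**(b)** *$B$ is a finite product of rings, over each of which the $J_i$ are monic and their standard sets form an ordered decomposition of $\Delta$.*

*Proof.* By the Chinese remainder theorem, evaluation at the $b_i$ gives isomorphisms
$$B[t]/(f)\cong B^h,\qquad B[x]/(f)\cong B[\bar x]^h,$$
compatibly with base change. Ideals in a finite product of rings are products of ideals, and (3) says that $J/(f)=\prod_iJ_i$. This gives the bijection and (5).

Ideals of leading coefficients over a product ring are computed factor by factor. Explicitly,
$$M_\beta(J)=\{c\in B[t]:c(b_i)\in L_\beta(J_i)\text{ for all }i\}. \tag{6}$$
For "$\subset$", evaluate at $t=b_i$. For "$\supset$", choose polynomials $c(b_i)\bar x^\beta+r_i\in J_i$, with each $r_i$ involving only monomials $\prec\bar x^\beta$. Lift $(r_i)_i$ coefficientwise to $r\in B[t][\bar x]$, using only those monomials. Then $c\bar x^\beta+r\in J$.

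*(b)⇒(a).* We may work over one factor of $B$, where $J_i$ has standard set $\Delta_i$. By (6), the ideal $M_\beta(J)$ is generated by
$$\prod_{i:\ \beta\in\Delta_i}(t-b_i).$$
This polynomial has degree $h_\beta$ by (1), so (4) gives (a).

*(a)⇒(b).* By (6) and (4), the $B$-module
$$\prod_i B/L_\beta(J_i)\ \cong\ B[t]/M_\beta(J) \tag{7}$$
is free of rank $h_\beta$. Each $B/L_\beta(J_i)$ is therefore projective, so each $L_\beta(J_i)$ is generated by an idempotent. That idempotent is $1$ whenever $h_\beta=0$, which holds for all but finitely many $\beta$.

Split $B$ into finitely many nonzero factors on which all these idempotents are $0$ or $1$. Over such a factor, put $\Delta_i=\{\beta:L_\beta(J_i)=0\}$. This set is finite and closed under decreasing coordinates. Comparing ranks in (7) gives (1), and the case $\beta=0$ shows that every $\Delta_i$ is nonempty. Thus $J_i$ is monic with standard set $\Delta_i$, and (b) holds. ∎

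## 5. Proof of the theorem

**(A).** The $B$-points of the disjoint union $X$ are exactly the tuples $(J_1,\dots,J_h;b)$ satisfying condition (b). The lemma identifies them, naturally in $B$, with the pairs
$$(J,b)\in H_\Delta(B)\times C_h(B)\quad\text{such that}\quad f_J=\prod_i(t-b_i).$$
In other words, (3) defines a morphism $\pi:X\to H_\Delta$, and the square
$$\begin{array}{ccc}
X&\longrightarrow&C_h\\
{\scriptstyle\pi}\big\downarrow&&\big\downarrow\\
H_\Delta&\xrightarrow{\ J\mapsto f_J\ }&P_h
\end{array}$$
is Cartesian. It is also $S_h$-equivariant, with trivial action on the bottom row.

Let $H_\Delta^\circ$ be the preimage of $P_h^\circ$, an affine open subscheme of $H_\Delta$. By (F1), $\pi$ is an $S_h$-torsor over $H_\Delta^\circ$. Hence it induces an isomorphism $Y^\Delta=X/S_h\cong H_\Delta^\circ$.

**(B).** Let $K$ be an algebraically closed field over $k$, and let $J\in E_\Delta(K)$. The ring $K[t]/(f_J)$ embeds in the reduced ring $K[x]/J$, so $f_J$ has distinct roots. This proves the inclusion $E_\Delta\subset H_\Delta^\circ$ of open subschemes.

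A finite product of algebras is étale if and only if each factor is. So (5) gives $\pi^{-1}(E_\Delta)=X^{\text{ét}}$. Therefore $X^{\text{ét}}\to E_\Delta$ is an $S_h$-torsor, and $Y^{\Delta,\text{ét}}\cong E_\Delta$.

**(C).** Call a scheme *good of dimension $N$* if it is smooth over $k$ with nonempty, geometrically irreducible fibres of dimension $N$. The scheme $C_h$ is good of dimension $h$. By (F2), products of good schemes are good, with dimensions adding. Likewise, the image of a good scheme under an étale morphism is open and good of the same dimension.

We induct on $n$, starting with the trivial case $n=0$. For each standard set $\Gamma\subset\mathbb N^{n-1}$, fix a decomposition
$$E_\Gamma=\coprod_{a=1}^{d(\Gamma)}W_{\Gamma,a}$$
into good schemes of dimension $N(\Gamma)$. Then $X^{\text{ét}}$ is the disjoint union of the good schemes
$$V=W_{\Delta_1,a_1}\times\dots\times W_{\Delta_h,a_h}\times C_h,$$
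where $(\Delta_i)$ is an ordered decomposition of $\Delta$ and $1\le a_i\le d(\Delta_i)$.

To compute their dimension, note that $q_j(\Delta)$ is in bijection with $\{\alpha\in\Delta:\alpha_1=\dots=\alpha_{j-1}=0\}$, because $\Delta$ is standard. In particular, $\#q_n(\Delta)=h$. For $j<n$, summing (1) over all $\beta$ with $\beta_1=\dots=\beta_{j-1}=0$ gives $\#q_j(\Delta)=\sum_i\#q_j(\Delta_i)$. So every $V$ has dimension
$$h+\sum_iN(\Delta_i)=N(\Delta).$$

The images $\pi(V)$ are therefore good open subschemes of dimension $N(\Delta)$, and they cover $E_\Delta$. The fibres of $\pi$ are the $S_h$-orbits. Hence two such images coincide if their index tuples $((\Delta_i,a_i))_i$ differ by a permutation, and are disjoint otherwise.

It remains to count index tuples up to permutation. To specify one, choose a C4 decomposition and then, for each member $\Gamma$ of multiplicity $m_\Gamma$, a multiset of $m_\Gamma$ labels from $\{1,\dots,d(\Gamma)\}$. By (2), there are $d(\Delta)$ choices.

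**(D).** Suppose $\operatorname{Spec}k$ is irreducible, and let $W$ be one of the pieces in (C). Since $W\to\operatorname{Spec}k$ is open, every nonempty open subset of $W$ meets the generic fibre. That fibre is irreducible, so $W$ is irreducible.

Thus $E_\Delta$ is a disjoint union of $d(\Delta)$ irreducible open subschemes. These are both its irreducible and its connected components. Each is smooth and surjective over $\operatorname{Spec}k$ of relative dimension $N(\Delta)$, which gives equidimensionality. ∎

Part (A) implies Theorem 1 of [L3]. Part (B) implies its Theorem 2(i), and part (D) is its Theorem 2(ii)–(iv). No noetherian, reducedness or characteristic hypothesis on $k$ was used.

## References

- **[CM]** L. Cerlienco, M. Mureddu, *From algebraic sets to monomial linear bases by means of combinatorial algorithms*, Discrete Math. 139 (1995).
- **[EGA]** A. Grothendieck, J. Dieudonné, *Éléments de géométrie algébrique IV*, Publ. Math. IHÉS (1964–1967).
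- **[FRR]** B. Felszeghy, B. Ráth, L. Rónyai, *The lex game and some applications*, J. Symbolic Comput. 41 (2006).
- **[GRS]** S. Gao, V. Rodrigues, J. Stroomer, *Gröbner basis structure of finite sets of points*, preprint (2003).
- **[La]** D. Lazard, *Ideal bases and primary decomposition: case of two variables*, J. Symbolic Comput. 1 (1985).
- **[L1]** M. Lederer, *The vanishing ideal of a finite set of closed points in affine space*, J. Pure Appl. Algebra 212 (2008).
- **[L2]** M. Lederer, *Gröbner strata in the Hilbert scheme of points*, J. Commut. Algebra 3 (2011).
- **[L3]** M. Lederer, *Components of Gröbner strata in the Hilbert scheme of points*, arXiv (June 2010); Proc. London Math. Soc. 108 (2014).
- **[P]** F. Pauer, *On lucky ideals for Gröbner basis computations*, J. Symbolic Comput. 14 (1992).
- **[SGA1]** A. Grothendieck, *Revêtements étales et groupe fondamental*, Lecture Notes in Math. 224 (1971).
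- **[W]** M. Wibmer, *Gröbner bases for families of affine or projective schemes*, J. Symbolic Comput. 42 (2007).
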